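\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{notation}{Notation}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Images of multilinear polynomials]{Images of multilinear polynomials on large simple algebras over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a multilinear polynomial over a field $K$. The L'vov--Kaplansky conjecture asserts that the values of $f$ on $M_n(K)$ form a vector space. We prove this over every field, finite or infinite, when $n$ exceeds a bound depending only on the degree of $f$ and the characteristic. Such a result was known over the complex numbers. The bound in our main theorem does not involve the degree at all: if $K$ is infinite, $f$ is not an identity of $M_s(K)$ and $n\geq 33(s+2)^8$, then every non-scalar matrix of trace zero is a value of $f$. If $f$ has a value of non-zero trace on $M_s(K)$, then every non-scalar matrix is a value. We also obtain analogous results for matrices over division algebras, in particular for the simple real algebras.
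\end{abstract}
\maketitle

\section{Introduction}

Whether a multilinear polynomial vanishes on a central simple algebra depends only on the dimension of the algebra. Thus the real quaternions and $M_2(\mathbb{R})$ have the same identities, and Y. Bahturin and D. Diniz \cite{BahturinDiniz} determined when the same happens for two graded simple real algebras. It is much harder to say which values a polynomial takes when it does not vanish, because these can no longer be read off after an extension of scalars. I. L'vov \cite[Problem 1.98]{Dniester} asked whether the values of a multilinear polynomial on $M_n(K)$ always form a vector space. The affirmative answer is known as the L'vov--Kaplansky conjecture.

For the commutator the conjecture is a theorem of K. Shoda \cite{Shoda} and of A. Albert and B. Muckenhoupt \cite{AlbertMuckenhoupt}. Commutators in matrices over division algebras were studied by S. Amitsur and L. Rowen \cite{AmitsurRowen}. The case $n=2$ was proved by A. Kanel-Belov, S. Malev and L. Rowen \cite{KMR} for quadratically closed fields and by S. Malev \cite{Malev} for $\mathbb{R}$; see \cite{Survey} for a survey. Z. Mesyan \cite{Mesyan} conjectured that a non-zero multilinear polynomial of degree $k\leq n+1$ takes all values of trace zero, and D. Vitas \cite{Vitas} proved the analogue for finitary matrices. The closest result to ours is the recent theorem of \cite{Asymptotic}: for every $k$ there is $N_k$ such that the conjecture holds on $M_n(\mathbb{C})$ for polynomials of degree $k$ and all $n\geq N_k$.

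In this paper we remove two restrictions from the last result. The field may be arbitrary, and the degree is replaced by the least size $s$ of matrices on which the polynomial is not an identity. Our main result, Theorem \ref{main}, gives all non-central elements of admissible trace in $M_n(D)$, where $D$ is a division algebra. Over infinite fields the bound on $n$ is explicit and polynomial in $s$. In the last section we treat the central elements. We prove in Theorem \ref{Thm2} that L'vov's question has a positive answer over every field for all large $n$. Corollary \ref{cor1} confines the possible counterexamples over an algebraically closed field to two explicit intervals of sizes, whatever the degree. The conjecture for the remaining sizes is not settled here, and neither is Mesyan's bound $n\geq k-1$.

The proofs rest on gradings. An elementary $\mathbb{Z}$-grading reduces the equation $f=A$ to three linear systems, and most of the work is to show that one of them is solvable. Central values come from Pauli gradings. Gradings were brought to this problem by I. Gargate and T. de Mello \cite{GargateMello}. Evaluations involving roots of unity go back to Kanel-Belov, Malev and Rowen (see \cite{Survey}) and also play a role in \cite{Asymptotic}. Lemma \ref{reduced} is in the spirit of the work of J. Helton, I. Klep and J. Vol\v{c}i\v{c} \cite{HKV} on free loci. None of these results is used in the proofs.

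\section{Preliminaries}

Let $K$ be a field with algebraic closure $\overline{K}$. We write $M_n$ for $M_n(\overline{K})$, and $sl_n(K)$ for the matrices of trace zero. A property holds for \textbf{generic} points of an affine space over $\overline{K}$ if it holds on a non-empty Zariski open set. Finitely many such properties hold simultaneously for generic points.

A \textbf{multilinear polynomial} of degree $k$ is a linear combination $f$ of the monomials $x_{\sigma(1)}\cdots x_{\sigma(k)}$, $\sigma\in S_k$. Its \textbf{image} $f(R)$ on an algebra $R$ is the set of its values. The image is closed under conjugation and under multiplication by scalars. We say that $f$ is \textbf{trace vanishing} on $M_n(K)$ if $f(M_n(K))\subseteq sl_n(K)$. The case $k=1$ is trivial, so we assume $k\geq 2$.

\begin{remark}\label{span}
Let $f\neq 0$ and $n>k$. Substituting $e_{12},\dots,e_{k,k+1}$ along a monomial of $f$, we obtain a non-zero multiple of $e_{1,k+1}$, whose conjugates span $sl_n(K)$. Substituting $e_{12},\dots,e_{k1}$, we obtain a value whose trace is the sum of the coefficients of the cyclic permutations of that monomial. These sums all vanish if and only if $f$ is a sum of commutators. Hence the span of $f(M_n(K))$ is $sl_n(K)$ if $f$ is a sum of commutators, and $M_n(K)$ otherwise.
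\end{remark}

\begin{example}\label{pauli}
The \textbf{elementary $\mathbb{Z}_m$-grading} on $M_m(K)$ gives $e_{ij}$ the degree $j-i$. The cyclic shift $U=\sum e_{i,i+1}$ has degree $1$. If $K$ contains a primitive $m$-th root of unity $\omega$, put $V=\sum \omega^{-i}e_{ii}$. The matrices $U^aV^b$ span the components of a division $\mathbb{Z}_m^2$-grading, the \textbf{Pauli grading}. For $z_i=U^{a_i}V^{b_i}$ we have $z_jz_i=\omega^{a_ib_j-a_jb_i}z_iz_j$.
\end{example}

Our main result is the following.

\begin{theorem}\label{main}
Let $D$ be a central division algebra of degree $d$ over a field $K$, and let $f$ be a multilinear polynomial over $K$ that is not an identity of $M_s(K)$. There is an integer $N$, depending only on $s$ and $d$, such that for all $n\geq N$:
\begin{enumerate}
\item[(i)] every non-central element of $M_n(D)$ of reduced trace zero is a value of $f$;
\item[(ii)] if $f$ is not trace vanishing on $M_s(K)$, then every non-central element of $M_n(D)$ is a value of $f$.
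\end{enumerate}
If $K$ is infinite, one may take $N=33d^2(s+2)^8$.
\end{theorem}

\begin{remark}
By the staircase substitution $e_{11},e_{12},e_{22},\dots$, a non-zero polynomial of degree $k<2s$ is not an identity of $M_s(K)$. So over every field of characteristic zero the conclusion of Mesyan's conjecture holds for $n\geq 33(k/2+3)^8$.
\end{remark}

The proof occupies Section \ref{proofmain}. The rest of this section sets up the linear algebra on which it is based. We rename the variables $y,x_1,\dots,x_r$, where $r=k-1$, and write
\[f=\sum_{a,b}c_{a,b}\,ayb,\]
where $a,b$ are possibly empty words in $x_1,\dots,x_r$.

\begin{notation}
Let $X\in M_m^r$, $X'\in M_{m'}^r$, $\nu\in M_m$ and $\nu'\in M_{m'}$. We define linear operators on the space of $m\times m'$ matrices $Y$ by
\begin{align*}
L(X,X')(Y)&=\sum_{a,b} c_{a,b}\,a(X)Yb(X'),\\
\alpha_j(\nu)(Y)&=\sum_{a,b}\ \sum_{b=b'x_jb''}c_{a,b}\,b''(X)\,\nu\, a(X)Yb'(X'),\\
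\beta_j(\nu')(Y)&=\sum_{a,b}\ \sum_{a=a'x_ja''}c_{a,b}\,a''(X)Yb(X')\,\nu'a'(X').
\end{align*}
The tuples $X,X'$ are omitted when they are clear from the context. We also put $L_X^*(\nu)=\sum c_{a,b}\,b(X)\nu a(X)$. This is the adjoint of $L(X,X)$ with respect to the trace form. The adjugate of an operator $L$ is denoted by $\adj L$.
\end{notation}

The next identities are a form of the familiar telescoping property of cyclic derivatives.

\begin{proposition}\label{tele}
For all $X,X',Y,\nu,\nu'$ as above,
\begin{align}
\sum_j\big(X_j\,\alpha_j(\nu)(Y)-\alpha_j(\nu)(Y)\,X_j'\big)&=L_X^*(\nu)Y-\nu L(Y),\label{t1}\\
\sum_j\big(X_j\,\beta_j(\nu')(Y)-\beta_j(\nu')(Y)\,X_j'\big)&=L(Y)\nu'-YL_{X'}^*(\nu').\label{t2}
\end{align}
\end{proposition}
\textit{Proof.}
Fix a monomial $ayb$. The factorization $b=b'x_jb''$ contributes
\[(x_jb'')(X)\,\nu a(X)Yb'(X')-b''(X)\,\nu a(X)Y(b'x_j)(X')\]
to the left side of (\ref{t1}). As $x_j$ runs through the letters of $b$, consecutive terms cancel. What remains is $b(X)\nu a(X)Y-\nu a(X)Yb(X')$. The proof of (\ref{t2}) is the same, with the letters of $a$.
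\hfill $\Box$

By a \textbf{two-sided expression} we mean a rule $M(X,X')(Y)=\sum_i a_i(X)Yb_i(X')$, where $a_i,b_i$ are polynomials in $x_1,\dots,x_r$. It is \textbf{non-zero in size} $(m,m')$ if $M(X,X')\neq 0$ for some $X\in M_m^r$, $X'\in M_{m'}^r$. Bordering with zeros, we see that it is then non-zero in all larger sizes. The following fact is a variant of Amitsur's theorem on generic matrices.

\begin{proposition}\label{division}
Let $M^0,M^1$ be two-sided expressions that are non-zero in size $(m,m')$. For generic $X,X'$ of these sizes both operators are invertible, and the number of distinct eigenvalues of $(M^0)^{-1}M^1$ divides $mm'$.
\end{proposition}
\textit{Proof.}
Let $E=\overline{K}(t_1,\dots,t_m)$, and let $\sigma$ permute the $t_i$ cyclically. Let $\Lambda=E[z;\sigma]$ be the skew polynomial ring, with center $C=E^{\sigma}[z^m]$. Define $E',\Lambda',C'$ in the same way for $m'$. The ring $\Lambda\otimes_{\overline{K}}(\Lambda')^{op}$ is a skew polynomial ring in two variables over the domain $E\otimes_{\overline{K}}E'$, so it is a domain.

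Let $F$ be the field of fractions of $C\otimes_{\overline{K}} C'$. Then $D_1=\Lambda\otimes_CF$ and $D_2=\Lambda'\otimes_{C'}F$ are cyclic algebras of degrees $m$ and $m'$. The algebra $D_1\otimes_FD_2^{op}$ is a finite dimensional domain, hence a division algebra of degree $mm'$.

Since $F$ is infinite, $D_1^r\times D_2^r$ is Zariski dense in $M_m(\overline{F})^r\times M_{m'}(\overline{F})^r$. At its points $M^0$ and $M^1$ lie in $D_1\otimes_FD_2^{op}$. At some of these points both are non-zero, hence invertible. So their determinants are non-zero polynomials. The number of distinct eigenvalues of $(M^0)^{-1}M^1$ is maximal on an open set defined over $\overline{K}$, and this set also meets $D_1^r\times D_2^r$. The reduced characteristic polynomial of an element of a division algebra is a power of an irreducible polynomial. Thus all its roots have the same multiplicity, and the result follows.
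\hfill $\Box$

\begin{definition}\label{defrigid}
A \textbf{block system} $(X,B)$ consists of disjoint non-empty finite sets $P,Q$, a tuple $X^p\in M_{m_p}^r$ for each $p\in P\cup Q$, and a block matrix $B=(B_{pq})_{p\in P,q\in Q}$ with blocks of size $m_p\times m_q$. Put $L_{pq}=L(X^p,X^q)$. To the system we attach the following linear equations in the unknowns $\nu_p\in M_{m_p}$:
\begin{equation}\label{E}
\begin{aligned}
L_{X^p}^*(\nu_p)&=0 &&(p\in P\cup Q),\\
\big(\alpha_j(\nu_p)+\beta_j(\nu_q)\big)(\adj L_{pq})(B_{pq})&=0&&(p\in P,\ q\in Q,\ 1\leq j\leq r).
\end{aligned}
\end{equation}
The system is \textbf{non-degenerate} if $L_{pq}$ is invertible for all distinct $p,q\in P\cup Q$ and all blocks of $B$ are non-zero. It is \textbf{rigid} if it is non-degenerate and every solution of (\ref{E}) has the form $\nu_p=\lambda I$, with $\lambda$ independent of $p$. It is \textbf{strictly rigid} if, in addition, zero is the only solution.
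\end{definition}

\begin{proposition}\label{glue}
In a non-degenerate system every solution of (\ref{E}) satisfies $\nu_pB_{pq}=B_{pq}\nu_q$ for all $p\in P$, $q\in Q$. Consequently, a non-degenerate system whose indices can be partitioned into rigid subsystems is rigid. It is strictly rigid if one of the subsystems is.
\end{proposition}
\textit{Proof.}
Add (\ref{t1}) and (\ref{t2}) for $Y=L_{pq}^{-1}(B_{pq})$ to obtain the first assertion. A solution restricts to a scalar on each subsystem, and these scalars agree because $B_{pq}\neq 0$.
\hfill $\Box$

An idempotent $e$ of $R=M_n(D)$ defines an elementary $\mathbb{Z}$-grading with components
\[R_1=eR(1-e),\qquad R_0=eRe\oplus(1-e)R(1-e),\qquad R_{-1}=(1-e)Re.\]
We say that $(X,B)\in R_0^r\times R_1$ is (strictly) rigid if it becomes a (strictly) rigid block system under some isomorphism $R\otimes\overline{K}\cong M_{nd}$. This means that $X$ becomes block diagonal with blocks $X^p$, and $e$ becomes the projection onto the blocks indexed by $P$.

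\begin{proposition}\label{solve}
Let $(X,B)\in R_0^r\times R_1$ be rigid, and let $A\in R$ have component $B$ in degree $1$. If $A$ has reduced trace zero, or if $(X,B)$ is strictly rigid, then $A\in f(R)$.
\end{proposition}
\textit{Proof.}
The $K$-linear operator $L=f(\,\cdot\,,X)$ on $R$ preserves the grading, and it is bijective on $R_1$ and $R_{-1}$. Take $Y_1\in R_1$ with $L(Y_1)=B$. For $Y_0\in R_0$ and $Y_{-1},Z_1,\dots,Z_r\in R_{-1}$ consider
\[f(Y_1+Y_0+Y_{-1},\,X_1+Z_1,\dots,X_r+Z_r).\]
Its component of degree $1$ is $B$. Its component of degree $0$ is
\[\Phi(Y_0,Z)=L(Y_0)+\sum_jf(Y_1,X_1,\dots,Z_j,\dots,X_r),\]
which is linear in $(Y_0,Z)$. Its component of degree $-1$ is $L(Y_{-1})$ plus terms that do not involve $Y_{-1}$, so it can be prescribed last. Hence it suffices to show that the degree $0$ component of $A$ lies in the image of $\Phi$. This can be checked over $\overline{K}$.

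Let $\nu\in R_0\otimes\overline{K}$ be orthogonal to the image of $\Phi$ with respect to the trace form. Varying $Y_0$ and using the invertibility of the $L_{pq}$, we see that $\nu$ is block diagonal and that its blocks satisfy $L_{X^p}^*(\nu_p)=0$. Now let $Y_0=0$, and let the only non-zero block of the $Z_i$ be the $(q,p)$ block $Z'$ of $Z_j$. Then
\[\tr(\nu\Phi)=\tr\big(Z'\,(\alpha_j(\nu_p)+\beta_j(\nu_q))(L_{pq}^{-1}(B_{pq}))\big).\]
Thus $(\nu_p)$ solves (\ref{E}). So $\nu$ is scalar, and it is zero in the strictly rigid case. The result follows.
\hfill $\Box$

\section{Proof of the main result}\label{proofmain}

The first three lemmas below produce rigid systems in which $B$ has rank one. Theorem \ref{main} is then the combination of Lemmas \ref{infinite} and \ref{finite}.

Since $f$ is not an identity of $M_s(K)$, the expression $L$ is non-zero in size $(s,s)$. We fix a prime $m\geq(s+2)^2$ and put
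\[\mu=dm,\qquad \kappa=(s+1)\mu.\]
For $S\subseteq\{1,\dots,r\}$ let $L_S$ be the part of $L$ coming from the monomials $ayb$ in which $b$ consists of the letters $x_j$, $j\in S$. We fix a set $S_0$ such that $L_{S_0}$ is non-zero in size $(s,s)$.

\begin{remark}\label{diagonal}
The operator $L_{S_0}(X,X')$ involves only the $X_j$ with $j\notin S_0$ and the $X'_j$ with $j\in S_0$. So by Proposition \ref{division}, $L_{S_0}(X,X)$ is invertible for generic $X$ of any size at least $s$.
\end{remark}

\begin{lemma}\label{reduced}
For generic $X\in M_\mu^r$ the following hold:
\begin{enumerate}
\item[(i)] $\dim\ker L_X^*\leq\kappa$;
\item[(ii)] the polynomial $\delta(X')=\det L(X,X')$ on $M_\mu^r$ is non-zero, and none of its repeated irreducible factors vanishes at $X'=X$.
\end{enumerate}
\end{lemma}
\textit{Proof.}
Call $S$ active if $L_S$ is non-zero in size $(s+1,s+1)$. Let $J$ be the set of indices that belong to some, but not all, active sets. Let $M$ be the sum of all $L_S$ with $S\cap J=S_0\cap J$. The only active set in this sum is $S_0$.

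Write $\mu$ as a sum of integers equal to $s$ or $s+1$, and take $X$ block diagonal with generic blocks of these sizes. On such blocks $M=L_{S_0}$. Hence $M(X,X)$ is invertible, by Proposition \ref{division} and Remark \ref{diagonal}. Moreover, $L(X,X)$ is invertible on the off-diagonal blocks, so its corank is at most $(s+1)\mu$. Both properties are open. Therefore (i) holds and $\det M(X,X)\neq0$ for generic $X\in M_\mu^r$.

Next fix $j\in J$. Write $L=L^0+L^1$, where $L^0$ is the sum of the $L_S$ with $j\notin S$. The $L_S$ have distinct multidegrees, so $L^0$ and $L^1$ are non-zero in size $(s+1,s+1)$. We claim that $\theta=(L^0)^{-1}L^1$ has $\mu^2$ distinct eigenvalues for generic $X,X'\in M_\mu^r$.

Consider first the size $m$. Take $X,X'$ block diagonal, each with $h=\lfloor m/(s+1)\rfloor$ generic blocks of size at least $s+1$. Then $\theta$ is a direct sum of $h^2$ invertible operators. Multiply the $i$-th block of $X_j$ by $\tau_i$ and the $l$-th block of $X_j'$ by $\tau'_l$. This multiplies the $(i,l)$ summand by $\tau'_l/\tau_i$, so for generic $\tau,\tau'$ the summands have disjoint spectra. Since $m-2s\geq(s+1)^2$, we have
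\[h^2\geq\frac{(m-s)^2}{(s+1)^2}>m.\]
By Proposition \ref{division} the generic number of distinct eigenvalues divides $m^2$. As $m$ is prime, this number is $m^2$. The same scaling, applied to $d$ blocks of size $m$, proves the claim in size $\mu$.

Now take $X$ generic. Then $\det M(X,X)\neq0$, and for each $j\in J$ the claim holds for generic $X'$. The polynomial $\det M(X,X')$ is a multihomogeneous component of $\delta$ with respect to the groups of variables $X_j'$, $j\in J$. Namely, it is the component of degree $\mu^2$ in $X_j'$ for $j\in S_0\cap J$ and of degree $0$ for $j\in J\setminus S_0$. In particular $\delta\neq0$.

Let $\Delta$ be irreducible with $\Delta^2\mid\delta$. Suppose that $\Delta$ is not homogeneous in $X_j'$ for some $j\in J$. For generic $X'$ the polynomial $t\mapsto\Delta(X_1',\dots,tX_j',\dots,X_r')$ then has a root. This is a multiple root of $\det(L^0+tL^1)=\det L^0\det(1+t\theta)$, contrary to the claim. Hence $\Delta$ is homogeneous in each $X_j'$, $j\in J$. It follows that $\Delta$ divides $\det M(X,X')$, and therefore $\Delta(X)\neq0$.
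\hfill $\Box$

\begin{lemma}\label{tests}
There is a non-empty open set $\mathcal{U}\subseteq M_\mu^r$ such that, for every $X\in\mathcal{U}$ and every open set $\mathcal{V}$ containing $X$, the following hold.
\begin{enumerate}
\item[(i)] There are at most $\kappa$ tuples $X^t\in\mathcal{V}$ such that each $L(X,X^t)$ has a one-dimensional kernel $\overline{K}Y_t$, and the equations $L^*_X(\nu)=0$, $\alpha_j(\nu)(Y_t)=0$ (all $j,t$) imply $\nu=0$.
\item[(ii)] There are at most $\kappa$ tuples $X^t\in\mathcal{V}$ such that each $L(X^t,X)$ has a one-dimensional kernel $\overline{K}Y_t$, and the equations $L^*_X(\nu)=0$, $\beta_j(\nu)(Y_t)=0$ (all $j,t$) imply $\nu=0$.
\end{enumerate}
\end{lemma}
\textit{Proof.}
Transposing all matrices and reversing all monomials of $f$ interchanges (i) and (ii). So it suffices to prove (i) for $X$ as in Lemma \ref{reduced}. Let $0\neq\nu\in\ker L_X^*$. We show that there is $X'\in\mathcal{V}$ such that $L(X,X')$ has a one-dimensional kernel on which some $\alpha_j(\nu)$ is non-zero. Since $\dim\ker L_X^*\leq\kappa$, repeating this at most $\kappa$ times proves (i).

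Assume that there is no such $X'$. Let $\Delta$ be an irreducible factor of $\delta$ with $\Delta(X)=0$. It is a simple factor, so the differential of $\delta$ is non-zero on a dense open subset of the hypersurface $\Delta=0$. On this subset $\adj L\neq0$. Thus $L$ has a one-dimensional kernel there, and this kernel is the image of $\adj L$. The set $\mathcal{V}$ contains $X$, so it also meets the hypersurface in a dense subset. Hence $\alpha_j(\nu)\adj L$ vanishes on the hypersurface, and its entries are divisible by $\Delta$.

This applies to all the factors of $\delta$ that vanish at $X$. Therefore the rational functions
\[G_j=\alpha_j(\nu)L^{-1}=\delta^{-1}\alpha_j(\nu)\adj L\]
of $X'$ are regular at $X'=X$. Replacing $Y$ by $L^{-1}(Y)$ in (\ref{t1}), we obtain
\[\nu Y=\sum_j\big(G_j(Y)X_j'-X_jG_j(Y)\big).\]
At $X'=X$ the right side is a sum of commutators. So $\tr(\nu Y)=0$ for all $Y$, and $\nu=0$. This is a contradiction.
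\hfill $\Box$

We call the tuples in (i) the \textbf{right tests} for $X$, and those in (ii) the \textbf{left tests}.

\begin{lemma}\label{rigid}
Let $|P|,|Q|\geq(\kappa+1)(\kappa+\mu)$, and let all blocks have size $\mu$. Put $\varepsilon=1$ if $\nu_p=I$ solves (\ref{E}) for all $(X,B)$, and $\varepsilon=0$ otherwise. Let $\mathcal{O}$ be the open set of non-degenerate systems for which the solution space of (\ref{E}) has dimension at most $\varepsilon$. Then $\mathcal{O}$ contains a system in which $B$ has rank one. All systems in $\mathcal{O}$ are rigid, and they are strictly rigid if $f$ is not trace vanishing on $M_s(K)$.
\end{lemma}
\textit{Proof.}
The systems in $\mathcal{O}$ are rigid by the definition of $\varepsilon$. Since $\tr f(Y,X)=\tr(L_X^*(I)Y)$, we have $\varepsilon=0$ if $f$ is not trace vanishing on $M_s(K)$. It remains to prove the first assertion.

Let $B_{pq}=u_pw_q^T$, where $u_p,w_q$ are columns. We add to (\ref{E}) a scalar unknown $\lambda$ and the equations
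\begin{equation}\label{eigen}
\nu_pu_p=\lambda u_p\quad(p\in P),\qquad w_q^T\nu_q=\lambda w_q^T\quad(q\in Q).
\end{equation}
For generic $(X,u,w)$ the system is non-degenerate. Then, by Proposition \ref{glue}, every solution of (\ref{E}) satisfies (\ref{eigen}) for some $\lambda$. The coefficients of (\ref{E}) and (\ref{eigen}) are polynomials in $(X,u,w)$. So it suffices to find one triple $(X,u,w)$, possibly degenerate, for which (\ref{E}) and (\ref{eigen}) together have a solution space of dimension at most $\varepsilon$.

Let $u,w\in\overline{K}^\mu$. We say that $\kappa$ tuples $C$ \textbf{control} a tuple $X'$ with respect to $(u,w)$ if each of the following two sets of equations has only the zero solution:
\begin{align*}
L^*_{X'}(\nu)=0,&\qquad\alpha_j(\nu)(\adj L(X',C))(uw^T)=0\quad\text{for all }j,C;\\
L^*_{X'}(\nu)=0,&\qquad\beta_j(\nu)(\adj L(C,X'))(uw^T)=0\quad\text{for all }j,C.
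\end{align*}
Each of the two requirements is open in all the data. Each can be met, by Lemma \ref{tests}. Indeed, if $L$ has a one-dimensional kernel, then $(\adj L)(uw^T)$ spans this kernel for generic $u,w$. Hence control is a generic property.

Choose generic $C^0,\dots,C^\kappa\in\mathcal{U}$ and $u,w$, so that every $C^i$ is controlled by the other $\kappa$ tuples. The equations (\ref{E}) are linear in $B$, and the matrices of rank one span all matrices. So if $\varepsilon=0$, we may also assume that $\nu_p=\nu_q=I$ violates (\ref{E}) for the two-block system $X^p=C^0$, $X^q=C^1$, $B=uw^T$.

Let $\mathcal{V}_i$ be the open set of tuples controlled by the $C^l$, $l\neq i$. It contains $C^i$. Choose right and left tests for $C^i$ in $\mathcal{V}_i$. Finally choose generic bases $u^1,\dots,u^\mu$ and $w^1,\dots,w^\mu$ of $\overline{K}^\mu$. We may assume that all the conditions above hold with $(u^1,w^1)$ in place of $(u,w)$. We may also assume that no $u^h(w^l)^T$ is annihilated by the adjugate of one of the operators $L$ attached to the tests.

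We now assign data to the blocks, for each $i=0,\dots,\kappa$, as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & Principal blocks & Auxiliary blocks\\ \hline
$P$ & $(C^i,u^h)$, $h=1,\dots,\mu$ & (left test for $C^i$, $u^1$)\\ \hline
$Q$ & $(C^i,w^h)$, $h=1,\dots,\mu$ & (right test for $C^i$, $w^1$)\\ \hline
\end{tabular}
\end{center}
This uses at most $(\kappa+1)(\kappa+\mu)$ indices on each side. The remaining indices are declared auxiliary and receive $(C^0,u^1)$ in $P$ and $(C^0,w^1)$ in $Q$.

Consider a solution of (\ref{E}) and (\ref{eigen}). Let $p,p'\in P$ be principal with the same tuple $C^i$. Let $q\in Q$ carry a right test for $C^i$, with kernel vector $Y_t$. Then
\[(\alpha_j(\nu_p)+\beta_j(\nu_q))(Y_t)=0=(\alpha_j(\nu_{p'})+\beta_j(\nu_q))(Y_t).\]
So $\alpha_j(\nu_p-\nu_{p'})(Y_t)=0$ for all $j$ and $t$, and Lemma \ref{tests} gives $\nu_p=\nu_{p'}$. By (\ref{eigen}) this common matrix multiplies every $u^h$ by $\lambda$, so it equals $\lambda I$. In the same way $\nu_q=\lambda I$ for all principal $q\in Q$.

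If $\varepsilon=0$, our choice of $C^0$ and $C^1$ forces $\lambda=0$. If $\varepsilon=1$, we subtract a multiple of the scalar solution and assume $\lambda=0$. Now all principal unknowns vanish. The tuple of an auxiliary block lies in some $\mathcal{V}_i$. Its equations with the principal blocks on the opposite side include one of the two sets in the definition of control. So its unknown vanishes too. Thus the solution space has dimension at most $\varepsilon$.
\hfill $\Box$

For $x\geq 6$ there are at least two primes between $x$ and $2x$ (see \cite{Ramanujan}). So we may fix primes $m<\widetilde{m}$ between $(s+2)^2$ and $2(s+2)^2$. We apply Lemma \ref{rigid} to both.

\begin{lemma}\label{infinite}
Theorem \ref{main} holds for infinite $K$, with $N=33d^2(s+2)^8$.
\end{lemma}
\textit{Proof.}
Lemma \ref{rigid} requires $2(\kappa+1)(\kappa+\mu)\leq2(s+2)^2d^2m^2$ blocks $M_m(D)$. They occupy at most $16d^2(s+2)^8$ rows of $R=M_n(D)$, and the same holds for $\widetilde{m}$. Every integer not smaller than $m\widetilde{m}$ is a sum of copies of $m$ and $\widetilde{m}$. So for $n\geq N$ we can divide the diagonal of $R$ into a family of blocks of size $m$ and a family of blocks of size $\widetilde{m}$, each large enough for Lemma \ref{rigid}. Let $e$ be the projection onto the blocks indexed by $P$ in the two families.

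Over $\overline{K}$, let $\mathcal{W}$ be the open set of non-degenerate systems $(X,B)$ whose two subsystems lie in the corresponding sets $\mathcal{O}$. It is stable under multiplication of $B$ by non-zero scalars. By Proposition \ref{glue} its members are rigid, and they are strictly rigid in case (ii) of the theorem. By Lemma \ref{rigid} and Proposition \ref{division}, $(X,uw^T)\in\mathcal{W}$ for generic $X,u,w$. Note that $uw^T\in R_1\otimes\overline{K}$ is nilpotent of rank one.

Let $A\in R$ be non-central. Over $\overline{K}$ it is conjugate to a matrix $A'$ with a non-zero entry in position $(1,nd)$. For $g_t=\mathrm{diag}(t^{-1},1,\dots,1,t)$, the matrix $t^2g_tA'g_t^{-1}$ is a polynomial in $t$. Its value at $t=0$ is a non-zero multiple of $e_{1,nd}$. Hence the closure of the set of multiples of conjugates of $A$ contains every nilpotent matrix of rank one.

It follows that the pairs $(X,g)$ with $g$ invertible and $(X,(gAg^{-1})_1)\in\mathcal{W}$ form a non-empty open set. Here the subscript denotes the component of degree $1$. Since $K$ is infinite, this set contains a pair with entries in $R$. Under the hypotheses of (i) or (ii), Proposition \ref{solve} shows that $gAg^{-1}$ is a value of $f$. Hence so is $A$.
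\hfill $\Box$

\begin{lemma}\label{finite}
Theorem \ref{main} holds for finite $K$.
\end{lemma}
\textit{Proof.}
Here $D=K$. Let $\varphi$ be the map $x\mapsto x^{|K|}$, applied to matrices entrywise. Choose a power $t$ of $m$ and a power $\widetilde{t}$ of $\widetilde{m}$, depending only on $s$, large enough to serve as $|P|+|Q|$ in Lemma \ref{rigid}. Since $tm$ and $\widetilde{t}\widetilde{m}$ are coprime, we may write
\[n=l\,tm+\widetilde{l}\,\widetilde{t}\widetilde{m},\qquad l_0\leq l<l_0+\widetilde{t}\widetilde{m},\]
where $l_0=l_0(s)$ will be specified below. The integer $\widetilde{l}$ tends to infinity with $n$. Let $E,\widetilde{E}$ be the extensions of $K$ of degrees $l,\widetilde{l}$. We identify $K^n$ with $(E^m)^t\oplus(\widetilde{E}^{\widetilde{m}})^{\widetilde{t}}$. Let $V_P$ and $V_Q$ be the sums of the summands indexed by $P$ and by $Q$, and let $e$ be the projection onto $V_P$.

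Let $\rho\in\{1,2\}$. We claim that for $n$ large in terms of $s$ there is a rigid pair $(X,B)$ over $K$ with $B$ of rank $\rho$, and that it is strictly rigid in case (ii). We take each $X^p$ with entries in $E$ or $\widetilde{E}$, according to its summand, and put
\[B(v)=\sum_{h=1}^{\rho}\mathrm{Tr}(w_h^Tv)\,u_h,\qquad u_h\in V_P,\quad w_h,v\in V_Q.\]
Here $\mathrm{Tr}$ is the field trace to $K$, taken on each summand and added up. Over $\overline{K}$ the summand $p$ splits into blocks carrying the tuples $\varphi^i(X^p)$, and the blocks of $B$ are $\sum_h\varphi^i(u_{h,p})\varphi^j(w_{h,q})^T$. We impose the following conditions on the data over $E$.
\begin{enumerate}
\item[(a)] The system $(X,\sum u_hw_h^T)$ lies in $\mathcal{O}$.
\item[(b)] In each summand the $\rho$ vectors $u_{h,p}$, or $w_{h,q}$, are linearly independent over $E$.
\item[(c)] $L(X^p,\varphi^iX^q)$ and $L(\varphi^iX^p,X^q)$ are invertible for all $p,q$ and $1\leq i\leq l/2$.
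\item[(d)] $L(X^p,X')$ and $L(X',X^p)$ are invertible for generic $X'$ of size $\widetilde{m}$.
\end{enumerate}

Each condition is implied by the non-vanishing of a non-zero polynomial. This needs a comment only for $p=q$ in (c). There $\det L_{S_0}(X,\varphi^iX)$ is an extreme multihomogeneous component of $\det L(X,\varphi^iX)$, and it is non-zero as in Remark \ref{diagonal}. The other operator in (c) is treated in the same way.

The polynomials are products of minors of matrices whose sizes depend only on $s$, or coefficients of such minors, composed with $\varphi^i$ in (c). Since $f$ is multilinear, the entries of these matrices have degree bounded in terms of $s$ in each single variable. So the product of all the polynomials has degree at most $c|K|^{l/2}$ in each variable, where $c=c(s)$. Choose $l_0$ with $2^{l_0/2}>c$. Then these degrees are smaller than $|E|$, and the product does not vanish at some point over $E$.

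Having fixed the data over $E$, we choose the data over $\widetilde{E}$ subject to the analogues of (a)--(c). We require in addition that $L(\varphi^iX^p,X^q)$ and $L(X^q,\varphi^iX^p)$ be invertible for all $i$, for $p$ in the first family and $q$ in the second. By (d) this is again the non-vanishing of a non-zero polynomial. The degrees are now at most $\widetilde{c}\,(|K|^{\widetilde{l}/2}+l)$ with $\widetilde{c}=\widetilde{c}(s)$. This is smaller than $|\widetilde{E}|$ when $n$ is large in terms of $s$.

The coefficients of $f$ are fixed by $\varphi$. Applying powers of $\varphi$ to our conditions, we see that the whole block system over $\overline{K}$ is non-degenerate and is partitioned into $l+\widetilde{l}$ subsystems belonging to the sets $\mathcal{O}$. By (b), $B$ has rank $\rho$. The claim follows from Proposition \ref{glue}.

Now let $A\in M_n(K)$ be non-scalar. For subspaces $W$ with $\dim W=\dim V_Q$ put $\rho(W)=\dim(W+AW)-\dim W$. The rational canonical form gives $W$ with $\rho(W)\leq1$. Since $A$ is non-scalar, there is also $W$ with $\rho(W)\geq1$. These two subspaces can be joined by a chain in which consecutive members share a hyperplane, and each step changes $\rho$ by at most $2$. So $\rho(W)\in\{1,2\}$ for some $W$.

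After a conjugation we have $W=V_Q$, and the degree $1$ component of $A$ has rank $\rho(W)$. A further conjugation by $GL(V_P)\times GL(V_Q)$ makes this component equal to the matrix $B$ of the claim. The result follows from Proposition \ref{solve}.
\hfill $\Box$

\section{Images on finite-dimensional simple algebras}

In this section we determine the central values of $f$ and so describe the whole image. If the field contains enough roots of unity, the gradings of Example \ref{pauli} suffice.

\begin{lemma}\label{scalar}
Let $p=\mathrm{char}\,K$ and $n=p^an'$ with $p\nmid n'$, where $p^a=1$ if $p=0$. Assume that $K$ contains a primitive $n'$-th root of unity. If $I$ lies in the span of $f(M_n(K))$, then $I\in f(M_n(K))$.
\end{lemma}
\textit{Proof.}
Grade $M_n(K)=M_{p^a}(K)\otimes M_{n'}(K)$ by the tensor product of the elementary grading and the Pauli grading. The neutral component consists of the elements $z\otimes I$ with $z$ diagonal. By the hypothesis, $f(z_1,\dots,z_k)$ is a non-zero element of this component for some homogeneous $z_1,\dots,z_k$.

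Let $\sigma$ be conjugation by $U\otimes I$. It preserves all components, and $(\sigma-1)^{p^a}=0$. Call the least $h$ with $(\sigma-1)^hz=0$ the height of $z$. Choose the $z_i$ as above with the least sum of heights. Replacing some of the $z_i$ by $(\sigma-1)z_i$ then gives the value $0$. Hence
\[\sigma f(z_1,\dots,z_k)=f(\sigma z_1,\dots,\sigma z_k)=f(z_1,\dots,z_k).\]
A diagonal matrix that commutes with $U$ is scalar, and the result follows.
\hfill $\Box$

Over $\mathbb{R}$ or $\mathbb{Q}$, this lemma and restriction of scalars lead only to even sizes greater than $1$. The next lemma supplies an odd size.

\begin{lemma}\label{odd}
For every $k$ there is a finite set of odd integers with the following property. If $\mathrm{char}\,K=0$ and $f$ is a multilinear polynomial of degree $k$ over $K$ that is not a sum of commutators, then $I\in f(M_m(K))$ for some $m$ in this set.
\end{lemma}
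\textit{Proof.}
The coefficients of $f=\sum c_\sigma x_{\sigma(1)}\cdots x_{\sigma(k)}$ generate a field $K_0$, which we embed in $\mathbb{C}$. We shall find an odd $m$ and $a_1,\dots,a_k\in\mathbb{Z}_m$ with sum $0$ such that the following holds in the elementary grading of $M_m(\mathbb{C})$:
\begin{enumerate}
\item[$(*)$] for some $z_2,\dots,z_k$ of degrees $a_2,\dots,a_k$, the map $z_1\mapsto f(z_1,\dots,z_k)$ is a bijection from the component of degree $a_1$ onto the diagonal matrices.
\end{enumerate}
This suffices. Indeed, $(*)$ says that a determinant is a non-zero polynomial over $K_0$ in the entries of $z_2,\dots,z_k$. So these matrices may be taken over $K$, and $I\in f(M_m(K))$. Moreover, $(*)$ is a Zariski open condition on $(c_\sigma)\in\mathbb{C}^{k!}$. Since this space is noetherian, finitely many $m$ serve for all $f$.

Let $A_\sigma$ be the skew-symmetric $k\times k$ matrix whose $(i,j)$ entry, for $i<j$, is $1$ if $x_j$ precedes $x_i$ in $x_{\sigma(1)}\cdots x_{\sigma(k)}$ and $0$ otherwise. For a skew-symmetric integer matrix $A$ put $A(a,b)=a^TAb$ and $q^A=\prod_{i<j}q_{ij}^{A_{ij}}$. Let
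\[T=\sum_\sigma c_\sigma q^{A_\sigma}.\]
Given vectors $a,b$ over a commutative ring, partition $S_k$ according to the value of $A_\sigma(a,b)$. We say that $T$ \textbf{cancels} at $(a,b)$ if the sum of the $c_\sigma$ over each class is zero.

Let $e_1,\dots,e_k$ be the unit vectors, and let $H$ be the space of vectors with sum $0$. Put
\[\partial A(i,j,l)=A(e_j-e_i,e_l-e_i)=A_{ij}+A_{jl}+A_{li}.\]
For distinct $i,j,l$, the integer $\partial A_\sigma(i,j,l)$ takes two consecutive values, according to the cyclic order of $x_i,x_j,x_l$ in the monomial. So $A_\sigma$ and $A_\tau$ agree on $H\times H$ if and only if the two monomials are cyclic permutations of each other. Since $f$ is not a sum of commutators, $T$ does not cancel at generic points of $H\times H$.

\emph{Step 1: binomial factors.}
Let $A^1,\dots,A^g$ be the primitive skew-symmetric integer matrices, up to sign, such that $Ae_1\neq0$ and $q^A-1$ divides $T$ in the ring of Laurent polynomials. Since $T$ has degree at most $1$ in each variable, the $A^i$ have disjoint supports, and
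\[T=T_0\prod_i(q^{A^i}-1),\]
where the exponents of the variables in these supports are constant in $T_0$. Let $q^{A^0}$ be a monomial of $T_0$. For every $J\subseteq\{1,\dots,g\}$ the matrix $A^0+\sum_{i\in J}A^i$ is one of the $A_\sigma$. Since $\partial A_\sigma$ takes only two values on a triple, we conclude:
\begin{equation}\label{atmost}
\text{on each triple, $\partial A^i\neq0$ for at most one $i\in\{1,\dots,g\}$.}
\end{equation}
Also, no $A^i$ vanishes on $H\times H$, since otherwise $T$ would cancel on all of $H\times H$.

We claim that for every non-empty $J\subseteq\{1,\dots,g\}$ there is an integer vector $a\in H$ such that $A^l(a,e_1)=0$ for all $l\in J$, and $A^i(a,H)\neq0$ for some $i\in J$.

Assume the contrary. For $l\in J$ choose $j_l$ with $A^l_{1j_l}\neq0$. The vectors $e_{j_l}-e_1$ span a complement in $H$ to the subspace defined by $A^l(a,e_1)=0$, $l\in J$. By our assumption this subspace lies in the radical of $A^i$ on $H$ for each $i\in J$. So the restriction of $A^i$ to $H\times H$ is determined by the numbers $\partial A^i(1,j_l,j_{l'})$, where $l,l'\in J$ are distinct.

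By (\ref{atmost}) the pair $\{j_l,j_{l'}\}$ lies in the support of $A^l$ or of $A^{l'}$. Write $l\to l'$ if it lies in the support of $A^{l'}$. In this case $\partial A^i(1,j_l,j_{l'})\neq0$ exactly for $i=l$. A cycle $l\to l'\to l''\to l$ would contradict (\ref{atmost}) for the triple $(j_l,j_{l'},j_{l''})$. So the relation $\to$ is a linear order on $J$. For its last element $i$, the form $A^i$ vanishes on $H\times H$. This contradiction proves the claim.

\emph{Step 2: avoiding the binomial factors.}
Put $J_0=\{1,\dots,g\}$. While $J_h\neq\emptyset$, let $a^h$ be given by the claim for $J_h$, and put
\[J_{h+1}=\{i\in J_h\mid A^i(a^h,H)=0\}.\]
This is a proper subset of $J_h$. Choose an integer vector $b\in H$ such that $A^i(a^h,b)\neq0$ whenever $i\in J_h\setminus J_{h+1}$. Choose an odd prime $\ell>k!$ that divides none of these integers and is unramified in the number field $K_0\cap\overline{\mathbb{Q}}$. Let $O$ be the ring of $\ell$-adic integers, with valuation $v$.

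Put $a=\sum_h\ell^ha^h$. For $i\in J_h\setminus J_{h+1}$ we have $v(A^i(a,b))=h<v(A^i(a,e_1))$. Therefore
\begin{equation}\label{avoid}
A^i(a,b+te_1)\neq0\qquad\text{for all $t\in O$ and all $i$.}
\end{equation}
The inequalities between valuations persist on an $\ell$-adic neighborhood of $(a,b)$ in $H\times H$, and this neighborhood is Zariski dense. So we may replace $(a,b)$ by a pair over $O$ that satisfies (\ref{avoid}) and avoids the zeros of any finite set of non-zero polynomials on $H\times H$.

\emph{Step 3: for such a generic pair, $T$ does not cancel at $(a,b+te_1)$ for any $t\in O$.}
We know this for $t=0$. Let $t\neq0$, and let $A=A_\sigma-A_\tau\neq0$ satisfy $A(a,b)+tA(a,e_1)=0$. The forms $A(a,b)$ and $A(a,e_1)$ on $H\times H$ determine $A$, so they are not both zero. By genericity, then, neither is zero.

If $A'$ is another such difference, then $A(a,b)A'(a,e_1)=A'(a,b)A(a,e_1)$. By genericity this is an identity on $H\times H$. A non-zero alternating form has rank at least $2$, so it is an irreducible polynomial. Hence $A'$ is proportional to $A$.

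Thus all the differences that vanish at $(a,b+te_1)$ are multiples of one primitive matrix $A''$ with $A''e_1\neq0$. If $T$ cancelled at this point, then $q^{A''}-1$ would divide $T$. So $A''=\pm A^i$ for some $i$, contrary to (\ref{avoid}).

\emph{Step 4: reduction modulo $m$.}
For a large power $m$ of $\ell$, $T$ does not cancel at any of the points $(a,b+te_1)$ modulo $m$. Otherwise, by the compactness of $O$, there would be a convergent sequence of such $t$, for increasing $m$, with a fixed partition of $S_k$. Then $T$ would cancel at the limit.

Let $\omega$ be a primitive $m$-th root of unity. By the choice of $\ell$, its minimal polynomial over $K_0$ is $\sum_{i<\ell}x^{im/\ell}$. A non-zero multiple of this polynomial of degree less than $m$ has at least $\ell>k!$ terms. Hence
\[\gamma_t=\sum_\sigma c_\sigma\,\omega^{A_\sigma(a,b+te_1)}\neq0\qquad\text{for all }t\in\mathbb{Z}_m.\]
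Put $z_i=U^{a_i}V^{b_i}$. By Example \ref{pauli}, $f(z_1V^t,z_2,\dots,z_k)=\gamma_t\,z_1V^tz_2\cdots z_k$. As $t$ runs through $\mathbb{Z}_m$, these values form a basis of the diagonal matrices. This proves $(*)$.
\hfill $\Box$

\begin{theorem}\label{Thm2}
Let $K$ be any field, and let $D$ be a central division algebra over $K$ whose degree $d$ is not divisible by $\mathrm{char}\,K$, for example $D=K$. For every $k$ there is an integer $N$, depending only on $k$, $d$ and $\mathrm{char}\,K$, with the following property. Let $n\geq N$, and let $f$ be a non-zero multilinear polynomial of degree $k$. Then $f(M_n(D))$ is the space of elements of reduced trace zero if $f$ is a sum of commutators, and $f(M_n(D))=M_n(D)$ otherwise.
\end{theorem}
\textit{Proof.}
By Remark \ref{span}, Theorem \ref{main} applies with $s=k+1$ and gives all the required non-central elements. Let $\mathcal{N}$ be the set of those $n$ for which $I\in f(M_n(K))$. We must show that $\mathcal{N}$ contains all large $n$ if $f$ is not a sum of commutators. If $f$ is a sum of commutators, we must show this only for large multiples of $p=\mathrm{char}\,K>0$.

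The set $\mathcal{N}$ is closed under addition. If $I\in f(M_n(E))$ for an extension $E/K$ whose degree divides $c$, then $nc\in\mathcal{N}$. We combine this with Lemma \ref{scalar} and Remark \ref{span}.

Let $p>0$. Choose $c$ prime to $p$ with $n'=p^c-1>k$. The $n'$-th roots of unity generate an extension of $K$ whose degree divides $c$. So $\mathcal{N}$ contains $p^c$ and $pn'c$, whose greatest common divisor is $p$. If $f$ is not a sum of commutators, then $\mathcal{N}$ also contains $n'c$, which is prime to $p^c$.

Let $p=0$, and suppose that $f$ is not a sum of commutators. If $2^c>k$, then $2^{2c-1}\in\mathcal{N}$. By Lemma \ref{odd}, $\mathcal{N}$ also contains an odd number bounded in terms of $k$. In each case the result follows.
\hfill $\Box$

Over an algebraically closed field the whole image is described without any reference to the degree.

\begin{corollary}\label{cor1}
Let $K$ be algebraically closed, of any characteristic, and let $f\neq0$ be multilinear. Let $s$ be the least integer such that $f$ is not an identity of $M_s(K)$. Let $t\leq\infty$ be the least integer such that $f$ is not trace vanishing on $M_t(K)$. Then $f(M_n(K))$ is a vector space, except possibly when
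\[s\leq n<33(s+2)^8\qquad\text{or}\qquad t\leq n<33(t+2)^8.\]
\end{corollary}
\textit{Proof.}
For $n<s$ the image is $\{0\}$. For the other $n$ under consideration, Theorem \ref{main} gives all non-scalar matrices of $sl_n(K)$ if $n<t$, and all non-scalar matrices if $n\geq t$. These matrices span $sl_n(K)$ and $M_n(K)$ respectively. Lemma \ref{scalar} gives the scalar matrices in the span.
\hfill $\Box$

Finally we return to real algebras. Let $D$ be a finite dimensional real graded division algebra, graded by an abelian group, with neutral component $D_e$. Assume that each non-zero component contains a non-zero element that centralizes $D_e$. This includes the trivial gradings on $\mathbb{R}$, $\mathbb{C}$ and $\mathbb{H}$, and the division gradings of Types I, III and IV in \cite{BahturinDiniz}.

\begin{corollary}\label{cor2}
For every $k$ there is $N$ with the following property. Let $n\geq N$, let $D$ be as above, and grade $R=M_n(\mathbb{R})\otimes D$ by $R_g=M_n(\mathbb{R})\otimes D_g$. Then the image on $R$ of every multilinear graded polynomial of degree $k$ is a vector space.
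\end{corollary}
\textit{Proof.}
We may assume that the degrees $g_1,\dots,g_k$ of the variables lie in the support. Choose non-zero $d_i\in D_{g_i}$ centralizing $D_e$, so that $R_{g_i}=M_n(D_e)d_i$. The $d_i$ commute up to factors from the center of $D_e$. Hence for $z_i\in M_n(D_e)$ we have
\[f(z_1d_1,\dots,z_kd_k)=f'(z_1,\dots,z_k)\,d_1\cdots d_k,\]
where $f'$ is an ordinary multilinear polynomial over this center. Since $D_e$ is $\mathbb{R}$, $\mathbb{C}$ or $\mathbb{H}$, the result follows from Theorem \ref{Thm2}.
\hfill $\Box$

\end{document}
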